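\documentclass[12pt,draftclsnofoot,onecolumn,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{criterion}{Criterion}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nB}{\bar{n}_{\rm B}}
\newcommand{\rb}{{\rm b}}
\newcommand{\rw}{{\rm w}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\htau}{\hat{\tau}}

\begin{document}
\title{Exact second-order limits of quantum-secure covert communication over bosonic channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to within $\cO(\log n)$, the amount of information that can be sent covertly in $n$ uses of the lossy thermal noise bosonic channel. The result covers both the trace distance and the quantum relative entropy criteria, and all decoding error probabilities and covertness levels for which the square root law (SRL) holds. Codewords may be arbitrary entangled states of unbounded energy. In particular, we obtain the covert capacity under the trace distance. The term that follows the SRL is of order $n^{1/4}\sqrt{\log n}$, and Fock state codes attain it. We prove that quadrature phase shift keying (QPSK) is optimal among coherent state codes to within $\cO(\log n)$, but that all such codes are strictly suboptimal at the second order. Finally, using the recently proved entropy photon-number inequality, we find the first-order trade-off between the sizes of the message and of the shared secret.
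\end{abstract}

\section{Introduction}
A covert communication system lets Alice send a message to Bob while an adversary Willie cannot tell whether she is transmitting. The \emph{square root law} (SRL) limits the message to order $\sqrt n$ bits in $n$ uses of a noisy channel \cite{bash13}. For classical channels the constant is known \cite{bloch16,wang16}, as is the trade-off with the size of the secret that Alice and Bob share \cite{bloch16,bounhar24}. Second-order terms are known for binary-input channels under the maximal error probability \cite{tahmasbi19,zhang26}. Under a non-vanishing average error probability even the first-order constant changes \cite[App.~A]{tahmasbi19}, and \cite{bouette25} bounds it for the Gaussian channel.

The SRL also holds for the bosonic channel with transmissivity $\eta$ and thermal photon number $\nB$, when Willie collects all the light that Bob does not \cite{bash15}. Bullock, Gagatsos, Guha, and Bash \cite{bullock20} showed that a bound $\delta$ on Willie's quantum relative entropy (QRE) asymptotically limits Alice to $c_{\rm cov}\sqrt{\delta/n}$ photons per mode, and that quadrature phase shift keying (QPSK) attains this. Gagatsos, Bullock, and Bash \cite{gagatsos20} then proved that $c_{\rm cov}c_{\rm rel}\sqrt{\delta n}+o(\sqrt n)$ nats can be sent with vanishing error probability, and no more. Here
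\begin{align}
c_{\rm cov}=\frac{\sqrt{2\eta\nB(1+\eta\nB)}}{1-\eta},\qquad c_{\rm rel}=\eta\beta_\rb,\qquad \beta_\rb=\log\left(1+\frac{1}{(1-\eta)\nB}\right).
\end{align}
They also gave a second-order lower bound, without a converse. Willie's error probability, however, is determined by the trace distance, for which Wang, Erdogan, and Bloch \cite{wang22} obtained bounds on the capacity that do not match. Both the trace distance criterion and the second-order term are posed as open problems in \cite{bullock20}.

We solve both. Let $\Phi$ and $\phi$ be the distribution function and density of the standard normal law $\mathcal N(0,1)$. We show that, under either criterion, the largest message size at decoding error probability $\epsilon$ and covertness level $\delta$ is
\begin{align}
\label{eq:main}M^*=c_{\rm rel}K-\beta_\rb\sqrt{vK}\left(t+\frac{\Phi(-t)}{\phi(t)}\right)+\cO(\log n),
\end{align}
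where
\begin{align}
\label{eq:Kvt}K=\xi_0c_{\rm cov}\sqrt{\frac n2},\qquad v=\eta(1-\eta)(1+2\nB),\qquad t=\sqrt{\log\frac{\theta^2\eta^2K}{2\pi v}}.
\end{align}
The constants $\xi_0$ and $\theta$, defined in Section \ref{sec:criteria}, depend only on $\epsilon$, $\delta$, and the criterion. Since $t^2=\frac12\log n+\cO(1)$, the second term of \eqref{eq:main} is of order $n^{1/4}\sqrt{\log n}$. For the trace distance, $\xi_0=2\Phi^{-1}\big(\frac12+\frac{\delta}{2(1-\epsilon)}\big)$. Letting $\epsilon\to0$ gives the covert capacity under that criterion:
\begin{align}
\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{M^*}{\sqrt n}=\sqrt2\,c_{\rm cov}c_{\rm rel}\,\Phi^{-1}\left(\frac{1+\delta}{2}\right).
\end{align}
For the QRE, $\xi_0\to\sqrt{2\delta}$ as $\epsilon\to0$, which recovers the capacity in \cite{gagatsos20}.

The optimal codewords are Fock states in randomly chosen supermodes. If Alice is restricted to coherent states, then \eqref{eq:main} holds with $v+\eta^2$ in place of $v$, and QPSK attains it. Thus non-classical light gains order $n^{1/4}\sqrt{\log n}$ nats. Fock states also appear in \cite{tan26}, where they minimize the detectability of sparse signaling; here their role is to reduce Bob's photon-number fluctuations. We also show that no secret is needed when $\eta>1/2$, and find the first-order trade-off between message and secret when $\eta<1/2$.

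The difficulty in the converse is that the trace distance does not bound Alice's mean photon number, and that entropy bounds are too coarse for the second order. We compare every codeword with a mixture of Fock states, using a theorem of Lieb and Solovej on cloning channels \cite{lieb16}. In non-covert communication, the distribution of the total photon number was used for a strong converse in \cite{bardhan15}. The device of staying silent with probability close to $\epsilon$, and the resulting $\sqrt{\log n}$ factor, are known from classical power control \cite{yang15}. Only the converse for the secret size uses the entropy photon-number inequality, which was conjectured in \cite{guha08} and proved in the preprint \cite{openai26}.

Section \ref{sec:pre} presents the model and the photon-counting estimates. Section \ref{sec:limit} proves \eqref{eq:main}. Section \ref{sec:qpsk} treats coherent states and QPSK, and Section \ref{sec:secret} treats the shared secret.

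\section{Prerequisites}\label{sec:pre}
Logarithms are natural. We fix $0<\eta<1$, $\nB>0$, $\epsilon$, and $\delta$, and take $n$ large. Implied constants do not depend on $n$ or on the code.

\subsection{Channel model}\label{sec:channel}
Let $\cE_\kappa$ denote $n$ uses of the channel $\hat a\mapsto\sqrt\kappa\,\hat a+\sqrt{1-\kappa}\,\hat e$, where $\hat e$ is thermal with mean photon number $\nB$. Then $\cE_\lambda\circ\cE_\kappa=\cE_{\lambda\kappa}$. Let $\hat N$ be the total photon number operator. The vacuum is mapped to
\begin{align}
\htau_\kappa=(1+N_\kappa)^{-n}e^{-\beta_\kappa\hat N},\qquad N_\kappa=(1-\kappa)\nB,\qquad\beta_\kappa=\log(1+1/N_\kappa).
\end{align}
We set $c_\kappa=\kappa\beta_\kappa$, which increases strictly with $\kappa$. Subscripts ``b'' and ``w'' stand for Bob's value $\kappa=\eta$ and Willie's value $\kappa=1-\eta$. Thus $c_\rb=c_{\rm rel}$.

The $k$-photon subspace $\mathcal H_k$ has projector $\hat\Pi_k$ and dimension $d_k=\binom{k+n-1}{k}$. We call an operator \emph{block-diagonal} if it commutes with $\hat N$. Such operators commute with every $\htau_\kappa$. The channel commutes with the group $U(n)$ of passive linear optics, which acts irreducibly on each $\mathcal H_k$. In particular, it commutes with the \emph{dephasing} map $\hr\mapsto\sum_k\hat\Pi_k\hr\hat\Pi_k$. For a unit vector $u\in\mathbb C^n$, the state $\ket{k;u}$ has $k$ photons in the supermode $u$ and vacuum in the modes orthogonal to it.

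Write $N=N_\kappa$ and $q=N/(1+N)$. The channel $\cE_\kappa$ is a pure-loss channel of transmissivity $\kappa/(1+N)$ followed by a quantum-limited amplifier $\mathcal A$ of gain $1+N$ \cite{garcia12}. The loss maps a state on $\mathcal H_k$ to a mixture of states on the $\mathcal H_l$, where $l$ is binomial with parameters $k$ and $\kappa/(1+N)$. The single-mode amplifier has Kraus operators $\sqrt{q^r/r!}\,(\hat a^\dagger)^r(1-q)^{(\hat a^\dagger\hat a+1)/2}$, $r\ge0$. Hence, for a state $\ho$ on $\mathcal H_l$,
\begin{align}
\label{eq:amp}\mathcal A(\ho)=\sum_{r\ge0}\binom{n+l+r-1}{r}(1-q)^{n+l}q^r\,\mathcal C_r(\ho),
\end{align}
where $\mathcal C_r(\ho)$ is the state on $\mathcal H_{l+r}$ proportional to $\sum_{i_1,\ldots,i_r}\hat a_{i_1}^\dagger\cdots\hat a_{i_r}^\dagger\ho\,\hat a_{i_r}\cdots\hat a_{i_1}$. The map $\mathcal C_r$ is the universal cloning channel.

Let $G_i,G_i'$ be geometric on $\{0,1,\ldots\}$ with mean $N$, and let $B_i$ be Bernoulli with mean $\kappa/(1+N)$, all independent. Put $X_i=B_i(1+G_i')$ and
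\begin{align}
\label{eq:JY}J_k=\sum_{i=1}^nG_i+\sum_{i=1}^kX_i,\qquad Y_k=G_1+\sum_{i=1}^kX_i.
\end{align}
By \eqref{eq:amp}, every $k$-photon input gives a total output count distributed as $J_k$. For the input $\ket{k;u}$, the output is a product state. It is thermal in the modes orthogonal to $u$, and in mode $u$ it is Fock-diagonal with count $Y_k$. For both Bob and Willie, $X_i$ has mean $\kappa$ and the variance $v$ in \eqref{eq:Kvt}.

\subsection{Hypothesis testing and covertness criteria}\label{sec:criteria}
Alice and Bob share a random secret $s$ from a finite set $\mathcal S$. To send a uniform message $x\in\{1,\ldots,e^M\}$, Alice transmits an arbitrary $n$-mode state $\hr_{x,s}$. Bob applies a measurement $\{\hat\Lambda_{x,s}\}_x$. His error probability, averaged over $x$ and $s$, must be at most $\epsilon\in(0,1)$. Willie knows the code but not $s$. He observes $\htau_\rw$ if Alice is quiet and $\hr_1=\E_{x,s}\,\cE_\rw(\hr_{x,s})$ otherwise. We require $\Delta(\hr_1\|\htau_\rw)\le\delta$, with one of two choices of $\Delta$:
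\begin{criterion}\label{cr:td}
$\Delta(\hr\|\htau)=\frac12\|\hr-\htau\|_1$, and $0<\delta<1-\epsilon$.
\end{criterion}
\begin{criterion}\label{cr:re}
$\Delta(\hr\|\htau)=D(\hr\|\htau)=\Tr[\hr(\log\hr-\log\htau)]$, and $\delta>0$.
\end{criterion}
Criterion \ref{cr:td} says that Willie errs with probability at least $(1-\delta)/2$ under equal priors. We denote by $M^*$ the largest $M$ over all codes. Since $\xi_0\to\infty$ as $\delta\uparrow1-\epsilon$, \eqref{eq:main} shows that $M^*/\sqrt n\to\infty$ if the trace distance is allowed to reach $1-\epsilon$. Thus the two criteria cover the whole range of the SRL.

Applying $\Delta$ to classical laws, define
\begin{align}
d(p,\xi)=\Delta\big((1-p)\mathcal N(0,1)+p\,\mathcal N(\xi,1)\,\big\|\,\mathcal N(0,1)\big).
\end{align}
This function is smooth for $0<p<1$ and $\xi>0$, and strictly increasing in $\xi$. Let $p_0=1-\epsilon$, and let $\xi_0$ be the solution of $d(p_0,\xi_0)=\delta$. Set
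\begin{align}
f_{p,\xi}(z)=\begin{cases}\mathbf 1\{z>\xi/2\}&\text{under Criterion \ref{cr:td},}\\ \log\big(1-p+pe^{\xi z-\xi^2/2}\big)&\text{under Criterion \ref{cr:re}.}\end{cases}
\end{align}
Let $f=f_{p_0,\xi_0}$ and $h(y)=\E f(Z+y)-\E f(Z)$, where $Z$ is standard normal. Then $h$ is smooth and $h'>0$. Differentiation gives, at $(p_0,\xi_0)$,
\begin{align}
\label{eq:theta}\partial_pd=h(\xi_0),\qquad\partial_\xi d=p_0h'(\xi_0).
\end{align}
We define $\theta=h(\xi_0)/(\xi_0h'(\xi_0))$.

\subsection{Photon-counting statistics}
Let $\sigma_n=c_{\rm cov}\sqrt{n/2}=\sqrt{nN_\rw(1+N_\rw)}/(1-\eta)$, so that $K=\xi_0\sigma_n$. Fix a smooth nondecreasing function $\psi$ with $\psi(y)=y$ for $y\le2$, $\psi(y)\le y$ everywhere, and $\psi$ constant for $y\ge3$. The covertness cost of $k$ photons is measured by
\begin{align}
\label{eq:H}H(k)=\frac{h(\xi_0\psi(k/K))}{h(\xi_0)}=1+\frac{k-K}{\theta K}+\cO\left(\frac{(k-K)^2}{K^2}\right).
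\end{align}
This function is nonnegative and nondecreasing on $[0,\infty)$. Let $W_\mu$ be the law of Willie's total count when Alice's photon number has law $\mu$, and let $W_0$ be its law when she is quiet.

\begin{lemma}\label{lem:willie}
(a) If $\Delta(W_\mu\|W_0)\le\delta$, then $\sum_k\mu(k)H(k)\le p_0+\cO(n^{-1/2})$.

(b) If $\mu$ has mass $1-p$ at $0$ and mass $p$ at $k$, and $(p,k/\sigma_n)\to(p_0,\xi_0)$, then $\Delta(W_\mu\|W_0)\le d(p,k/\sigma_n)+\cO(n^{-1/2})$.
\end{lemma}
\begin{IEEEproof}
Write $N=N_\rw$ and $z(J)=(J-nN)/\sqrt{nN(1+N)}$. For $k=\cO(\sqrt n)$, the variable $z(J_k)$ has mean $k/\sigma_n$ and variance $1+\cO(n^{-1/2})$. The count $J_k$ is a sum of $n+k$ independent variables with bounded third moments. Therefore, uniformly for $(p,\xi)$ near $(p_0,\xi_0)$,
\begin{align}
\label{eq:clt}\E f_{p,\xi}(z(J_k))=\E f_{p,\xi}(Z+k/\sigma_n)+\cO(n^{-1/2}).
\end{align}
Under Criterion \ref{cr:td} this is the Berry--Esseen theorem. Under Criterion \ref{cr:re} it follows from Lindeberg's replacement argument, as the first three derivatives of $f_{p,\xi}$ are bounded.

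(a) Since $f$ is nondecreasing and $J_k$ is stochastically increasing in $k$, \eqref{eq:clt} gives
\begin{align}
\label{eq:flower}\E_{W_\mu}f(z)\ge\E f(Z)+h(\xi_0)\sum_k\mu(k)H(k)-\cO(n^{-1/2}).
\end{align}
Under Criterion \ref{cr:td}, $\E_{W_\mu}f(z)\le\E_{W_0}f(z)+\delta$ and $\delta=p_0h(\xi_0)$. Under Criterion \ref{cr:re}, the Donsker--Varadhan inequality gives $\E_{W_\mu}f(z)\le\delta+\log\E_{W_0}e^{f(z)}$. Here the logarithm is $\cO(n^{-1/2})$, because $\log\E e^{\xi_0z(J_0)}=\xi_0^2/2+\cO(n^{-1/2})$, and $\delta=\E f(Z)+p_0h(\xi_0)$. In both cases $\E_{W_\mu}f(z)\le\E f(Z)+p_0h(\xi_0)+\cO(n^{-1/2})$. Comparison with \eqref{eq:flower} proves (a).

(b) Put $\xi=k/\sigma_n$. By \eqref{eq:amp},
\begin{align}
\label{eq:lr}\frac{\Pr(J_k=J)}{\Pr(J_0=J)}=\E_l\prod_{i=0}^{l-1}\frac{(J-i)_+}{(n+i)N},
\end{align}
where $l$ is binomial with parameters $k$ and $(1-\eta)/(1+N)$. This ratio is nondecreasing in $J$. So the total variation distance is attained by a threshold test, and the Berry--Esseen theorem settles Criterion \ref{cr:td}.

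For Criterion \ref{cr:re}, let $\zeta=l\sqrt{(1+N)/(nN)}$, whose mean is $\xi$. We use $y\le e^{y-1}$ for $y=(J-i)/(nN)$, and $n/(n+i)\le e^{-i/n+i^2/(2n^2)}$. Since $l=\cO(\sqrt n)$, the product in \eqref{eq:lr} is at most $\exp(\zeta z-\zeta^2/2+\cO(n^{-1/2}))$, uniformly in $J$. Next,
\begin{align*}
\zeta z-\zeta^2/2\le\xi z-\xi^2/2+(\zeta-\xi)(z-\xi),
\end{align*}
and Hoeffding's lemma gives $\log\E e^{(\zeta-\xi)(z-\xi)}=\cO(k(z-\xi)^2/n)$. Thus $\log(W_\mu/W_0)\le f_{p,\xi}(z)+\cO((1+z^2)n^{-1/2})$. Averaging over $W_\mu$ and using \eqref{eq:clt} proves (b).
\end{IEEEproof}

\begin{lemma}\label{lem:bob}
Let $Y_k$ be as in \eqref{eq:JY} with $\kappa=\eta$. There is a constant $C$ such that, for all $k\ge0$ and all $j$ with $|j-\eta K|\le\sqrt{vK\log n}$,
\begin{align}
\Phi\left(\frac{\eta k-j-C\log n}{\sqrt{vK}}\right)-\frac1n\le\Pr(Y_k>j)\le\Phi\left(\frac{\eta k-j+C\log n}{\sqrt{vK}}\right)+\frac1n.
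\end{align}
The same holds for any nonnegative i.i.d.\ $X_i$ with mean $\eta$ and a finite exponential moment, with $v$ replaced by their variance, assumed positive.
\end{lemma}
\begin{IEEEproof}
The theorem of Koml\'os, Major, and Tusn\'ady \cite{kmt76} gives a coupling with a standard normal $Z$ in which $|\sum_{i\le k}X_i-\eta k-\sqrt{vk}Z|>C_1\log k+y$ has probability at most $C_2e^{-y/C_3}$. Suppose that $k$ is in the window
\begin{align}
\label{eq:window}\eta|k-K|\le4\sqrt{vK\log n}.
\end{align}
Then $|\sqrt k-\sqrt K|=\cO(\sqrt{\log n})$. Except with probability $\cO(n^{-2})$, we have $|Z|\le2\sqrt{\log n}$ and $G_1=\cO(\log n)$. So $|Y_k-\eta k-\sqrt{vK}Z|<C\log n$ except with probability $1/(2n)$, which proves the claim in the window. At its two ends, the values of $\Phi$ are within $1/(2n)$ of $0$ and of $1$, respectively. Monotonicity in $k$ covers the remaining cases.
\end{IEEEproof}

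\section{Ultimate limit of covert communication over bosonic channel}\label{sec:limit}
With $t$ as in \eqref{eq:Kvt}, set
\begin{align}
\label{eq:jstar}j^*(v)=\eta K-\sqrt{vK}\left(t+\frac{\Phi(-t)}{\phi(t)}\right),\qquad\text{and note that}\quad\phi(t)=\frac{\sqrt{vK}}{\theta\eta K}.
\end{align}
Then \eqref{eq:main} reads $M^*=\beta_\rb j^*(v)+\cO(\log n)$. We prove the two bounds in turn.

\subsection{Converse}
We need two lemmas. The first is a variant of the pinching inequality \cite{hayashi02}. It removes coherence between photon numbers at a polynomial cost, with no assumption on the energy.

\begin{lemma}\label{lem:pinch}
For any measurement $\{\hat\Lambda_x\}$ there are block-diagonal projectors $\hat Q_x$ with $\hat\Lambda_x\le\hat Q_x+\frac2n\hat I$ and $\sum_x\Tr[\hat Q_x\htau_\rb]=\cO(n^4)$.
\end{lemma}
\begin{IEEEproof}
Let $\nu_J=1/((J+1)(J+2))$, so that $\sum_{J\ge0}\nu_J=1$. On $\mathcal H_J$, let $\hat Q_x$ project onto the eigenvectors of $\hat\Pi_J\hat\Lambda_x\hat\Pi_J$ with eigenvalue above $\nu_J/n^2$. Then $\sum_x\hat Q_x\le n^2(\hat N+1)(\hat N+2)$, which gives the second claim. For a unit vector $\varphi$, put $\varphi'=(\hat I-\hat Q_x)\varphi$. By the Cauchy--Schwarz inequality,
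\begin{align*}
\|\hat\Lambda_x^{1/2}\varphi'\|\le\sum_J\|\hat\Lambda_x^{1/2}\hat\Pi_J\varphi'\|\le\frac1n\sum_J\sqrt{\nu_J}\,\|\hat\Pi_J\varphi'\|\le\frac{\|\varphi'\|}n.
\end{align*}
Hence $\langle\varphi,\hat\Lambda_x\varphi\rangle\le(\|\hat Q_x\varphi\|+\|\varphi'\|/n)^2\le\|\hat Q_x\varphi\|^2+2/n$.
\end{IEEEproof}

The second lemma bounds all $k$-photon inputs by the statistics of a single Fock state.

\begin{lemma}\label{lem:fock}
For every state $\hr$ on $\mathcal H_k$, every $0\le\hat T\le\hat I$, and every real $j$,
\begin{align}
\Tr[\hat T\cE_\rb(\hr)]\le\Pr(Y_k>j)+(1+N_\rb)e^{\beta_\rb j}\Tr[\hat T\htau_\rb].
\end{align}
\end{lemma}
\begin{IEEEproof}
Lieb and Solovej \cite[Th.~4.1]{lieb16} proved that, for every convex function $F$ on $[0,1]$, the maximum of $\Tr F(\mathcal C_r(\ho))$ over states $\ho$ on $\mathcal H_l$ is attained at $\ho=\proj{l;u}$.

Let $\gamma=(1+N_\rb)e^{\beta_\rb j}$. The terms of \eqref{eq:amp} lie in distinct subspaces $\mathcal H_{l+r}$, and $\htau_\rb$ is a scalar on each of them. Therefore $\Tr(\mathcal A(\ho)-\gamma\htau_\rb)_+$ is a sum over $r$ of traces of convex functions of $\mathcal C_r(\ho)$, and it is maximized by $\ho=\proj{l;u}$. For this input, $\mathcal A(\ho)$ and $\htau_\rb$ differ only in mode $u$, where both are Fock-diagonal. If $P_l$ is the law of the count in that mode, the maximum equals
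\begin{align*}
\sum_{y\ge0}\big(P_l(y)-e^{\beta_\rb(j-y)}\big)_+\le\sum_{y>j}P_l(y).
\end{align*}
This bounds $\Tr[\hat T(\mathcal A(\ho)-\gamma\htau_\rb)]$ for every state $\ho$ on $\mathcal H_l$. Averaging over the binomial number $l$ of photons that survive the loss completes the proof.
\end{IEEEproof}

\begin{theorem}[Converse]\label{th:converse}
Under either criterion, every code has $M\le\beta_\rb j^*(v)+\cO(\log n)$.
\end{theorem}
\begin{IEEEproof}
Let $\mu(k)=\E_{x,s}\Tr[\hat\Pi_k\hr_{x,s}]$. Willie can count photons, so data processing and Lemma \ref{lem:willie}(a) give
\begin{align}
\label{eq:budget}\sum_k\mu(k)H(k)\le p_0+\cO(n^{-1/2}).
\end{align}
Apply Lemma \ref{lem:pinch} to Bob's measurement for each $s$, and let $\tilde\rho_{x,s}$ be the dephased codeword. Since $\hat Q_{x,s}$ is block-diagonal,
\begin{align}
\label{eq:success}p_0\le\frac2n+\E_{x,s}\Tr[\hat Q_{x,s}\cE_\rb(\tilde\rho_{x,s})],\qquad\E_{x,s}\Tr[\hat Q_{x,s}\htau_\rb]=\cO(n^4e^{-M}).
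\end{align}
Let $j=j^*(v)+(A+C)\log n$, where $C$ is from Lemma \ref{lem:bob} and the constant $A>0$ is chosen below. Suppose that $M\ge\beta_\rb j+5\log n$. Lemma \ref{lem:fock}, applied to each block of $\tilde\rho_{x,s}$, yields
\begin{align}
\label{eq:need}p_0\le\sum_k\mu(k)\Pr(Y_k>j)+\cO(1/n).
\end{align}
By Lemma \ref{lem:bob}, $\Pr(Y_k>j)\le\Phi(z_k)+1/n$, where
\begin{align*}
z_k=t+\frac{\Phi(-t)}{\phi(t)}+\frac{\eta(k-K)-A\log n}{\sqrt{vK}}.
\end{align*}
We claim that, if $A$ is large enough, then for all $k\ge0$
\begin{align}
\label{eq:tangent}\Phi(z_k)\le\left(1-\frac{\log n}{K}\right)H(k)+\frac1n.
\end{align}
Below the window \eqref{eq:window}, $\Phi(z_k)\le1/n$. Above it, $H(k)-1$ is at least of order $\sqrt{(\log n)/K}$, so the right side of \eqref{eq:tangent} exceeds one. Inside it, \eqref{eq:H} gives $H(k)=1+\frac{k-K}{\theta K}+\cO(\frac{\log n}K)$, which tends to one. This settles the case $z_k<0$. If $z_k\ge0$, the concavity of $\Phi$ on $[0,\infty)$ and \eqref{eq:jstar} give
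\begin{align*}
\Phi(z_k)\le\Phi(t)+\phi(t)(z_k-t)=1+\frac{k-K}{\theta K}-\frac{A\log n}{\theta\eta K}.
\end{align*}
This proves \eqref{eq:tangent} for large $A$.

Combining \eqref{eq:budget}, \eqref{eq:need}, and \eqref{eq:tangent} gives $p_0\le(1-(\log n)/K)p_0+\cO(n^{-1/2})$. Since $K$ is of order $\sqrt n$, this is false for large $n$.
\end{IEEEproof}

\subsection{Fock state codes}
\begin{theorem}[Achievability]\label{th:achieve}
Under either criterion, there are codes with $M\ge\beta_\rb j^*(v)-\cO(\log n)$ and
\begin{align}
\log|\mathcal S|\le(c_\rw-c_\rb)_+K+\cO(n^{1/4}\sqrt{\log n}).
\end{align}
If $\eta>1/2$, no secret is needed.
\end{theorem}
\begin{IEEEproof}
\subsubsection{Construction}
Let $\alpha=\Phi(-t)$. By \eqref{eq:jstar}, $\alpha^2=\cO(n^{-1/2})$. Set
\begin{align}
\label{eq:pk}p=\frac{p_0}{\Phi(t)-n^{-1/2}},\qquad k=\lfloor K(1-\theta\alpha)-\log n\rfloor.
\end{align}
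Then $p=p_0(1+\alpha)+\cO(n^{-1/2})$. In the Taylor expansion of $d$ at $(p_0,\xi_0)$, the terms linear in $\alpha$ cancel by \eqref{eq:theta} and the definition of $\theta$. This leaves
\begin{align}
\label{eq:slack}d(p,k/\sigma_n)=\delta-p_0h'(\xi_0)\frac{\log n}{\sigma_n}+\cO(n^{-1/2}).
\end{align}
Also, \eqref{eq:jstar} gives $\eta k-j^*(v)=t\sqrt{vK}-\cO(\log n)$. By Lemma \ref{lem:bob}, there is an integer $j=j^*(v)-\cO(\log n)$ with $\Pr(Y_k>j)\ge\Phi(t)-1/n$. We take $e^M=\lfloor e^{\beta_\rb j}/n^2\rfloor$ and a uniform secret. We draw independent uniformly distributed unit vectors $u_{x,s}\in\mathbb C^n$. Using a private coin, Alice sends $\ket{k;u_{x,s}}$ with probability $p$, and the vacuum otherwise.

\subsubsection{Reliability}
Let $\hat T_u$ project onto the states with more than $j$ photons in mode $u$. Bob uses the square-root measurement built from $\{\hat T_{u_{x,s}}\}_x$. The Hayashi--Nagaoka inequality \cite[Lemma~2]{hayashi03} states that, for $0\le\hat S\le\hat I$, $\hat T\ge0$, and $c>0$,
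\begin{align*}
\hat I-(\hat S+\hat T)^{-1/2}\hat S(\hat S+\hat T)^{-1/2}\le(1+c)(\hat I-\hat S)+(2+c+1/c)\hat T.
\end{align*}
Take $c=1/n$. When Alice sends the Fock state, Bob's expected error probability is at most
\begin{align}
\label{eq:HN}(1+1/n)\Pr(Y_k\le j)+(n+3)e^MP_{\rm f},
\end{align}
where $P_{\rm f}=\E\Tr[\hat T_{u'}\cE_\rb(\proj{k;u})]$ for independent $u$ and $u'$.

By Schur's lemma, $\E\hat T_{u'}$ is the scalar $d_{J-j-1}/d_J\le(J/(J+n-1))^j$ on $\mathcal H_J$, where $d$ vanishes at negative indices. Bounding the concave function $\log(J/(J+n-1))$ by its tangent at $(n-1)N_\rb$ gives
\begin{align*}
P_{\rm f}\le e^{-\beta_\rb j}\,\E\exp\left(\frac{j\,(J_k-(n-1)N_\rb)}{(n-1)N_\rb(1+N_\rb)}\right)=\cO(e^{-\beta_\rb j}).
\end{align*}
The last step uses \eqref{eq:JY} and $j,k=\cO(\sqrt n)$. The expected success probability is thus at least $p(\Phi(t)-\cO(1/n))\ge p_0+\frac12p_0n^{-1/2}$. By Markov's inequality, the codebook has error probability at most $\epsilon$ with probability at least $\frac12p_0n^{-1/2}$.

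\subsubsection{Covertness}
We use a second-moment soft-covering argument (cf.~\cite{cheng24}). Let $\ho_u=\cE_\rw(\proj{k;u})$. By Bernstein's inequality, there is $j_\rw=(1-\eta)K+\cO(\sqrt{K\log n})$ such that Willie's count in mode $u$ exceeds $j_\rw$ with probability at most $n^{-8}$. Let $\ho_u'$ be the part of $\ho_u$ with count at most $j_\rw$. It is block-diagonal, and $\ho_u'\le\gamma\htau_\rw$ with $\gamma=(1+N_\rw)e^{\beta_\rw j_\rw}$.

Every block-diagonal Hermitian $\hat A$ satisfies $\|\hat A\|_1^2\le\Tr[\hat A^2\htau_\rw^{-1}]$. With $m=e^M|\mathcal S|$, independence therefore gives
\begin{align*}
\E\Big\|\frac1m\sum_{x,s}\ho_{u_{x,s}}-\E\ho_u\Big\|_1\le2n^{-8}+\sqrt{\gamma/m}.
\end{align*}
Choose $|\mathcal S|=\lceil n^{16}\gamma e^{-M}\rceil$. This has the stated size, and it equals one if $\eta>1/2$, since then $c_\rw<c_\rb$. The norm above is then at most $n^{-6}$ with probability at least $1-3n^{-2}$. We fix a codebook that has this property and is reliable.

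The state $\hr_1$ is block-diagonal with count law $W_\mu$, where $\mu$ is as in Lemma \ref{lem:willie}(b). By Schur's lemma, it is within $n^{-6}$ in trace norm of $\sum_JW_\mu(J)\hat\Pi_J/d_J$. Under Criterion \ref{cr:td}, the triangle inequality gives
\begin{align}
\label{eq:close}\Delta(\hr_1\|\htau_\rw)\le\Delta(W_\mu\|W_0)+\cO(n^{-2}).
\end{align}
Under Criterion \ref{cr:re}, let $\hr_{1,J}$ be the normalized blocks of $\hr_1$, and let $T_J=\frac12\|\hr_{1,J}-\hat\Pi_J/d_J\|_1$. Then
\begin{align*}
D(\hr_1\|\htau_\rw)-D(W_\mu\|W_0)=\E_{W_\mu}D(\hr_{1,J}\|\hat\Pi_J/d_J)\le\E_{W_\mu}[T_J(1+\log d_J)],
\end{align*}
because $y\log y\le(y-1)_+(1+\log d_J)$ on $[0,d_J]$. Now $\E T_J^2\le\E T_J\le n^{-6}$ and $\log d_J\le J+n$, so the Cauchy--Schwarz inequality gives \eqref{eq:close} again. Lemma \ref{lem:willie}(b) and \eqref{eq:slack} show that the right side of \eqref{eq:close} is below $\delta$.
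\end{IEEEproof}

\section{Discrete modulation and the limit of coherent states}\label{sec:qpsk}
We call a code \emph{classical-light} if each codeword is a mixture of $n$-mode coherent states. Let $v_{\rm cl}=v+\eta^2$. In $j^*(v_{\rm cl})$, the parameter $t$ is also computed with $v_{\rm cl}$.

\begin{theorem}\label{th:qpsk}
Under either criterion, the largest message size of a classical-light code is $\beta_\rb j^*(v_{\rm cl})+\cO(\log n)$. It is attained by a secret random QPSK code with which Alice stays silent with probability $\epsilon-o(1)$. Hence the loss relative to $M^*$ is
\begin{align}
(1+o(1))\,\beta_\rb\big(\sqrt{v+\eta^2}-\sqrt v\big)\sqrt{\tfrac12K\log n}.
\end{align}
\end{theorem}
\begin{IEEEproof}
Let $\mathsf P(y)$ be a Poisson variable with mean $y$. For an integer $k$, the variables $Y_{\mathsf P(k)}$ and $J_{\mathsf P(k)}$ have the form \eqref{eq:JY}, with each $X_i$ replaced by a sum of $\mathsf P(1)$ independent copies. For Bob, these summands have mean $\eta$ and variance $v_{\rm cl}$. So Lemma \ref{lem:bob} holds for $Y_{\mathsf P(k)}$ with $v_{\rm cl}$. Similarly, \eqref{eq:clt} holds for Willie's $J_{\mathsf P(k)}$.

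\subsubsection{Converse}
For a classical-light code, $\mu$ is the law of $\mathsf P(y)$ for a random energy $y$. Let $\mu'$ be the law of $\lceil y\rceil$. By monotonicity, \eqref{eq:need} implies the same inequality with $\mu'$ and $Y_{\mathsf P(k)}$. Since $H'=\cO(K^{-1})$ and $H''=\cO(K^{-2})$, Taylor's theorem gives $\E H(\mathsf P(y))\ge H(\lceil y\rceil)-\cO(1/K)$ for $y\le3K$. This extends to all $y$ by monotonicity, as $H$ is constant beyond $3K$. Hence \eqref{eq:budget} holds for $\mu'$. The rest of the proof of Theorem \ref{th:converse} applies with $v_{\rm cl}$.

\subsubsection{Reliability of QPSK}
Choose $p$, $k$, $j$, and $M$ as in the proof of Theorem \ref{th:achieve}, using $v_{\rm cl}$. The entries of each $\sqrt n\,u_x$ are now independent uniform fourth roots of unity, and the codebook is the secret. With probability $p$, Alice sends the coherent state with amplitude vector $\sqrt k\,u_x$, which has $\bar n_{\rm S}=k/n$ photons per mode. Bob decodes as before, so \eqref{eq:HN} holds with $Y_{\mathsf P(k)}$. It suffices to show that again $P_{\rm f}=\cO(e^{-\beta_\rb j})$.

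Mode $u'$ is in a displaced thermal state with signal energy $b=\eta k|\langle u',u\rangle|^2$. With $N=N_\rb$, its count equals $y$ with probability
\begin{align*}
\frac{e^{-\beta_\rb y}e^{-b/(1+N)}}{1+N}\sum_{i=0}^y\binom yi\frac1{i!}\left(\frac b{N(1+N)}\right)^i.
\end{align*}
Now $|n\langle u',u\rangle|^2$ is distributed as $(S_1^2+S_2^2)/2$, where $S_1$ and $S_2$ are independent sums of $n$ random signs. Their even moments are at most the Gaussian ones, so $\E b^i\le i!(\eta\bar n_{\rm S})^i$. The expected probability of count $y$ is thus at most $e^{-\beta_\rb y}(1+\cO(n^{-1/2}))^y$. Summing over $y>j$ gives the bound on $P_{\rm f}$.

\subsubsection{Covertness of QPSK}
Willie observes $\hr_1=(1-p)\htau_\rw+p\hr_{\rm q}^{\otimes n}$, where $\hr_{\rm q}$ is a uniform mixture of four displaced thermal states. Let $\htau'$ be the $n$-mode thermal state with $N'=N_\rw+(1-\eta)\bar n_{\rm S}$ photons per mode, and let $\gamma=1-N_\rw/N'=\cO(n^{-1/2})$. Both $\hr_{\rm q}^{\otimes n}$ and $\htau'$ are mixtures of coherent states. After a rotation by $\pi/4$ and a rescaling, their mixing laws are the $2n$-fold products of $\frac12\sum_\pm\mathcal N(\pm\sqrt\gamma,1-\gamma)$ and of $\mathcal N(0,1)$, respectively. A Gaussian integral gives the $\chi^2$-divergence between these two laws:
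\begin{align*}
\frac{e^{-\gamma^2/(1-\gamma^2)}}{\sqrt{1-\gamma^2}}\cosh\frac{\gamma}{1-\gamma^2}-1=\cO(\gamma^4).
\end{align*}
By data processing, $D(\hr_{\rm q}^{\otimes n}\|\htau')=\cO(1/n)$.

Put $\xi=k/\sigma_n$. The operator $\log\htau'-\log\htau_\rw$ is an increasing affine function of the count, and it equals $\xi z-\xi^2/2+\cO((1+|z|)n^{-1/2})$. Under Criterion \ref{cr:td}, Pinsker's inequality lets us replace $\hr_{\rm q}^{\otimes n}$ by $\htau'$ at a cost of $\cO(n^{-1/2})$. The optimal test is then a threshold on the count, to which the Berry--Esseen theorem applies. Under Criterion \ref{cr:re}, let $\bar\rho=(1-p)\htau_\rw+p\htau'$ and write
\begin{align*}
D(\hr_1\|\htau_\rw)=D(\hr_1\|\bar\rho)+\Tr[\hr_1(\log\bar\rho-\log\htau_\rw)].
\end{align*}
The first term is $\cO(1/n)$ by joint convexity. The second is $\E f_{p,\xi}(z)+\cO(n^{-1/2})$, which \eqref{eq:clt} evaluates. In both cases $\Delta(\hr_1\|\htau_\rw)\le d(p,\xi)+\cO(n^{-1/2})$, which is below $\delta$ by \eqref{eq:slack}.
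\end{IEEEproof}

\section{Size of the shared secret}\label{sec:secret}
By Theorem \ref{th:achieve}, a secret of $o(\sqrt n)$ nats suffices when $\eta\ge1/2$. We now let $\eta<1/2$. Then $\cE_\rb=\mathcal D\circ\cE_\rw$ with $\mathcal D=\cE_{\eta/(1-\eta)}$.

Let $g(N)=(1+N)\log(1+N)-N\log N$, and let $S$ be the von Neumann entropy. We use the following case of the entropy photon-number inequality \cite{openai26}: for every $n$-mode state $\ho$ of finite mean energy,
\begin{align}
\label{eq:epni}S(\cE_\lambda(\ho))\ge nF(S(\ho)/n),\qquad F(y)=g\big(\lambda g^{-1}(y)+(1-\lambda)\nB\big).
\end{align}

\begin{lemma}\label{lem:sdpi}
For $\kappa,\lambda\in(0,1)$ and every state $\ho$ of finite mean energy, $D(\cE_\lambda(\ho)\|\htau_{\lambda\kappa})\le\frac{c_{\lambda\kappa}}{c_\kappa}D(\ho\|\htau_\kappa)$.
\end{lemma}
\begin{IEEEproof}
We first check that $F$ is convex. With $N'=\lambda N+(1-\lambda)\nB$, we have $F'(g(N))=\lambda g'(N')/g'(N)$. Its logarithmic derivative in $N$ is $1/\chi(N)-\lambda/\chi(N')$, where $\chi(N)=N(1+N)\log(1+1/N)$. This is nonnegative, because $\chi(N)$ increases and $\chi(N)/N$ decreases. Bounding $F$ by its tangent at $g(N_\kappa)$ in \eqref{eq:epni} gives
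\begin{align*}
S(\cE_\lambda(\ho))-ng(N_{\lambda\kappa})\ge\frac{\lambda\beta_{\lambda\kappa}}{\beta_\kappa}\big(S(\ho)-ng(N_\kappa)\big).
\end{align*}
Finally, $D(\ho\|\htau_\kappa)=\beta_\kappa(\Tr[\ho\hat N]-nN_\kappa)-(S(\ho)-ng(N_\kappa))$, and $\cE_\lambda$ multiplies the excess mean photon number by $\lambda$.
\end{IEEEproof}

Lemma \ref{lem:sdpi} contracts the mean of the log-likelihood ratio. Since $\epsilon$ and $\delta$ do not vanish, we need the contraction to hold with high probability. We obtain this by following the ratio through many small losses.

\begin{lemma}\label{lem:strong}
Let $0\le L\le C_0\sqrt n$, and let $\ho$ be block-diagonal with $0\le\ho\le e^L\htau_\rw$ and $\Tr\ho\le1$. Then, uniformly in $L$, $\ho$, and $0\le\hat T\le\hat I$,
\begin{align}
\Tr[\hat T\mathcal D(\ho)]\le o(1)+\exp\left(\frac{c_\rb}{c_\rw}L+o(\sqrt n)\right)\Tr[\hat T\htau_\rb].
\end{align}
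\end{lemma}
\begin{IEEEproof}
By adding $(1-\Tr\ho)\htau_\rw$ and increasing $L$ by $\log2$, we may assume that $\Tr\ho=1$. Write $\mathcal D=\cE_\lambda^R$ with $R=n^3$, so that $1-\lambda=\cO(n^{-3})$. Let $\htau_i$ and $c_i$ correspond to $\kappa=(1-\eta)\lambda^i$, and set $w=n^{1/3}$.

\subsubsection{A supermartingale}
At step $i$, we split a positive block-diagonal operator $\hat A$ according to the spectrum of $\hat A\htau_i^{-1}$. Level $0$ corresponds to $[0,1]$, and level $\ell\ge1$ to $(e^{(\ell-1)w},e^{\ell w}]$. We split $\ho$ at step $0$, apply $\cE_\lambda$ to each piece, split again, and so on. This produces pieces $\ho_{\pi_i}$ indexed by paths $\pi_i=(\ell_0,\ldots,\ell_i)$, and the pieces at step $i$ sum to $\cE_\lambda^i(\ho)$. Their traces $\Pr(\pi_i)$ define a random path.

Since $\cE_\lambda(\htau_i)=\htau_{i+1}$, the levels never increase. Also $\ell_0\le\ell_{\max}=\cO(n^{1/6})$. Hence the number of paths is at most $(R+2)^{\ell_{\max}+1}=\exp(\cO(n^{1/6}\log n))$. Define
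\begin{align*}
U_i=\frac{\Tr[\ho_{\pi_i}(\log\ho_{\pi_i}-\log\htau_i)]}{\Pr(\pi_i)}=D\left(\frac{\ho_{\pi_i}}{\Pr(\pi_i)}\,\Big\|\,\htau_i\right)+\log\Pr(\pi_i).
\end{align*}
Then $U_0\le L$. If $\ell_i\ge1$, then $(\ell_i-1)w<U_i\le\ell_iw$. If $\ell_i=0$, then $\log\Pr(\pi_i)\le U_i\le0$.

The splitting is spectral, so it preserves $\Tr[\hat A(\log\hat A-\log\htau_{i+1})]$. Each piece has finite energy, so Lemma \ref{lem:sdpi} applies. Using also $\log\Pr(\pi_i)\le0$ and $c_{i+1}\le c_i$, we get
\begin{align*}
\E[U_{i+1}\mid\pi_i]=D\left(\frac{\cE_\lambda(\ho_{\pi_i})}{\Pr(\pi_i)}\,\Big\|\,\htau_{i+1}\right)+\log\Pr(\pi_i)\le\frac{c_{i+1}}{c_i}U_i.
\end{align*}
Thus $U_i/c_i$ is a supermartingale.

\subsubsection{Levels are rarely skipped}
We claim that
\begin{align}
\label{eq:skip}\Pr(\ell_{i+1}\le\ell_i-2)=\cO(n^{-4}).
\end{align}
Fix $\pi_i$ with $\ell=\ell_i\ge2$. Let $\hat P$ project onto the part of the support of $\ho_{\pi_i}$ with at most $n^2$ photons. Then $\Tr[\hat P\htau_i]\le e^{-(\ell-1)w}\Pr(\pi_i)$. Let $\hat P'$ project onto the span of the ranges of $\hat P$, $\hat a_m\hat P$, and $\hat a_m^\dagger\hat P$, $1\le m\le n$. On the subspaces $\mathcal H_J$ with $J\le n^2+1$, the eigenvalues of $\htau_i$ and $\htau_{i+1}$ on equal or adjacent subspaces differ by bounded factors. Counting dimensions therefore gives $\Tr[\hat P'\htau_{i+1}]=\cO(n)\Tr[\hat P\htau_i]$.

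Let $\hat A$ be the part of $\cE_\lambda(\ho_{\pi_i})$ at levels at most $\ell-2$. Then $\hat A\le e^{(\ell-2)w}\htau_{i+1}$ and $\hat A\le\cE_\lambda(\ho_{\pi_i})$, so
\begin{align}
\label{eq:skip2}\Tr\hat A\le\cO(ne^{-w})\Pr(\pi_i)+\Tr[(\hat I-\hat P')\cE_\lambda(\ho_{\pi_i})].
\end{align}
Decompose $\cE_\lambda$ into loss and amplification as in Section \ref{sec:channel}. The Kraus operators that remove and add at most one photon in total map the range of $\hat P$ into that of $\hat P'$. For an input with $J$ photons, the remaining Kraus operators have total probability $\cO(n^{-6}(n+J)^2)$. The sum of all pieces is a state bounded by $e^L\htau_i$. In that state, $\E(n+J)^2=\cO(n^2)$, and $J>n^2$ has exponentially small probability. Summing \eqref{eq:skip2} over $\pi_i$ proves \eqref{eq:skip}.

\subsubsection{Concentration}
Given $\pi_i$ with $\ell_i\ge1$, let $u$ be the value of $U_{i+1}$ when the level does not change. If that event has probability zero, let $u=\ell_iw$. Then $|U_{i+1}-u|\le2w(\ell_i-\ell_{i+1})$, except that $|\log\Pr(\pi_R)|$ must be added at the one step that enters level $0$. After that step the path is deterministic. Therefore
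\begin{align*}
\sum_i\E\Var(U_{i+1}\mid\pi_i)\le8w^2\,\E\sum_i(\ell_i-\ell_{i+1})^2+2\,\E\log^2\Pr(\pi_R).
\end{align*}
By \eqref{eq:skip}, the first expectation on the right is at most $\ell_{\max}+\cO(\ell_{\max}^2Rn^{-4})$. The bound on the number of paths shows that the second is $\cO(n^{1/3}\log^2n)$. The total is $\cO(n^{5/6})$.

By Doob's decomposition and Chebyshev's inequality, $U_R/c_\rb\le L/c_\rw+n^{0.45}$ with probability $1-o(1)$. Each piece on such a path is at most $e^{\ell_Rw}\htau_\rb$, where $\ell_Rw\le(c_\rb/c_\rw)L+\cO(n^{0.45})$. There are $e^{o(\sqrt n)}$ such pieces, and the other pieces have total trace $o(1)$. The lemma follows.
\end{IEEEproof}

\begin{theorem}\label{th:secret}
Let $\eta<1/2$ and $c_{\rm key}\ge0$. Under either criterion, the largest message size $M^*_{\rm key}$ of a code with $\log|\mathcal S|\le c_{\rm key}\sqrt n$ satisfies
\begin{align}
\lim_{n\to\infty}\frac{M^*_{\rm key}}{\sqrt n}=c_{\rm rel}\min\left\{\frac{\xi_0c_{\rm cov}}{\sqrt2},\ \frac{c_{\rm key}}{c_\rw-c_\rb}\right\}.
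\end{align}
\end{theorem}
\begin{IEEEproof}
For achievability, we may assume that $c_{\rm key}>0$. Apply Theorem \ref{th:achieve} with a covertness level $\delta'\le\delta$ for which $(c_\rw-c_\rb)K/\sqrt n<c_{\rm key}$. The constant $\xi_0$ decreases continuously to zero with $\delta'$, so the stated value can be approached arbitrarily closely.

For the converse, Theorem \ref{th:converse} gives the first bound in the minimum, and shows that $M=\cO(\sqrt n)$. Let $\ho_{x,s}=\cE_\rw(\tilde\rho_{x,s})$ be the dephased states at Willie. By data processing, their average meets the covertness criterion. Put $L=M+\log|\mathcal S|+\log n$, and let $\hat P_{x,s}$ project onto the positive part of $\ho_{x,s}-e^L\htau_\rw$. Then $\Tr[\hat P_{x,s}\htau_\rw]\le e^{-L}$.

Willie can test for the span of the ranges of all the $\hat P_{x,s}$. Rank is subadditive on each $\mathcal H_J$, so his false alarm probability is at most $1/n$. His detection probability is at least $P_{\rm D}=\E_{x,s}\Tr[\hat P_{x,s}\ho_{x,s}]$. Hence $P_{\rm D}\le\delta+1/n$ under Criterion \ref{cr:td}, and $P_{\rm D}\le(\delta+\log2)/\log n$ under Criterion \ref{cr:re}. In both cases $p_0-P_{\rm D}$ is bounded away from zero.

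Now apply Lemma \ref{lem:strong} to $(\hat I-\hat P_{x,s})\ho_{x,s}$ with $\hat T=\hat Q_{x,s}$. By \eqref{eq:success},
\begin{align*}
p_0\le P_{\rm D}+o(1)+\exp\left(\frac{c_\rb}{c_\rw}L-M+o(\sqrt n)\right).
\end{align*}
Therefore $M\le(c_\rb/c_\rw)(M+c_{\rm key}\sqrt n)+o(\sqrt n)$, which is the second bound.
\end{IEEEproof}

\section{Conclusion}
We have characterized covert communication over the lossy thermal noise bosonic channel to within $\cO(\log n)$ nats, under both standard criteria and with no restriction on the codewords. The limit is set by two photon counts: Willie's over all modes, and Bob's in the one supermode that the codeword occupies. QPSK achieves the covert capacity under either criterion and is second-order optimal among coherent state codes. Fock states do strictly better, because their photon number does not fluctuate.

Several questions remain. We have not determined the coefficient of $\log n$ in \eqref{eq:main}, nor the second-order term in the size of the secret. We have also not treated entanglement assistance, which changes the scaling law \cite{gagatsos20}. Finally, large Fock states are hard to prepare, and it would be useful to know whether amplitude-squeezed light attains the same second-order gain.

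\end{document}
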